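\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Limit cycles and global dynamics of the voltage-conductance kinetic model with fast conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of the voltage-conductance kinetic equation show that an excitatory network can settle into a collective rhythm. We prove that it does, and we identify the limit of every solution. We keep the leak, the hard threshold and the reflecting boundary of the original model. We assume constant noise, a supra-threshold mean input, fast conductance, and a coupling of the order of the conductance time scale. Below an explicit critical coupling, solutions converge exponentially to the steady state. Just above it there is exactly one periodic orbit. This orbit is exponentially stable and attracts an open and dense set of data, and all remaining solutions converge to the steady state. If the firing threshold is small compared with the reversal potential, the classification extends far from onset: each solution converges to one of finitely many orbits, of which exactly one, a limit cycle, is stable. The results hold on arbitrarily large bounded sets of initial data. They rest on the $C^1$ convergence of the kinetic semiflow to a nonlocal equation for the phase.
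\end{abstract}

{\small
\noindent\textbf{Keywords:} integrate-and-fire neurons, voltage-conductance model, kinetic Fokker--Planck equation, limit cycle, long time behavior, phase reduction

\noindent\textbf{Mathematics Subject Classification:} 35B10; 35B40; 35Q84; 37L15; 92B20}

\section{Introduction}

A main purpose of population density models in neuroscience is to explain how noisy neurons produce a common rhythm \cite{AvV,BH,Kur}. In mathematical terms, one wants a periodic solution of a nonlinear Fokker--Planck equation, and one wants to know that other solutions converge to it. Periodic solutions have been obtained by Hopf bifurcation for neurons that fire at a random rate \cite{CTV}. Locally stable ones are known for smooth models without reset \cite{GPPP,LP1,LP2}. Much less is known when neurons fire at a fixed threshold; see the survey \cite{CR}, and \cite{RS} for recent progress on a model with large delay.

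We study the voltage-conductance model of Cai, Tao, Shelley and McLaughlin \cite{Cai04,Cai06}. The density $p(t,v,g)$ of neurons with voltage $v\in(0,V_F)$ and conductance $g>0$ solves
\begin{equation}\label{eq:vc}
\p_tp+\p_v(Jp)=\frac1\ve\,\p_g\bigl((g-g_{\rm in}(t))p+a\,\p_gp\bigr),\qquad J(v,g)=-g_Lv+g(V_E-v).
\end{equation}
Here $g_L>0$ is the leak conductance, $V_E>V_F>0$, $a>0$, and $\ve>0$ is the time scale of the conductance. Firing is possible only for $g>g_F:=g_LV_F/(V_E-V_F)$, and the boundary conditions are
\begin{equation}\label{eq:bc}
\begin{gathered}
(Jp)(t,0,g)=(Jp)(t,V_F,g)\ \ (g>g_F),\qquad p(t,0,g)=p(t,V_F,g)=0\ \ (g\le g_F),\\
(g-g_{\rm in}(t))p+a\,\p_gp=0\quad\text{at } g=0.
\end{gathered}
\end{equation}
The neurons interact through the firing rate:
\begin{equation}\label{eq:N}
N(t)=\int_0^\infty (Jp)(t,V_F,g)\,dg,\qquad g_{\rm in}(t)=g_0+g_1N(t),\qquad g_0,g_1>0.
\end{equation}

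C\'aceres, Carrillo and Tao \cite{CCT} found numerically that solutions can become periodic. The analysis began with the steady states and a priori bounds of Perthame and Salort \cite{PS}. Convergence to equilibrium for the linear equation was proved in \cite{DPSZ}, and with an exponential rate in \cite{DKXZ,FM}. Solutions of the nonlinear equation were constructed in \cite{FM} for weak coupling and in \cite{FMS} for any coupling. Carrillo, Dou and Zhou \cite{CDZ} removed the leak and the boundary at $g=0$, and classified the long time behavior of the resulting model. It has no periodic solution. Its limit $\ve\to0$ has a continuum of them, but no limit cycle. They concluded that the leak should be responsible for the oscillations seen in \cite{CCT}. As far as we know, no limit cycle of \eqref{eq:vc}--\eqref{eq:N} has been constructed in the literature, and no global description of the dynamics is available in an oscillatory regime.

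We give such a description for small $\ve$ and $g_1=\ve\gamma$. In this scaling, noise and coupling act on the same time scale $1/\ve$. The outcome depends on two explicit numbers: a shape parameter $\kappa$, and an effective coupling $\beta$ which is proportional to $\gamma$ and vanishes with the leak. Suppose $\kappa\le1$, which excludes only inputs very close to threshold. If $\beta<1+\kappa^2$, solutions converge to the steady state. If $\beta$ is slightly larger, an open and dense set of solutions converges to a unique limit cycle (Theorem \ref{thm:onset}). For small $\kappa$ we classify the long time behavior for all $\beta>1$ outside a discrete set, including strongly synchronized regimes (Theorem \ref{thm:large}).

The proof reduces \eqref{eq:vc} to an equation for the phase. At a formal level, such reductions for pulse-coupled neurons go back to Kuramoto \cite{Kur}, and the synchronizing role of the leak to Peskin and to Mirollo and Strogatz \cite{MS}. Convergence on bounded intervals of the slow time says nothing about $t\to\infty$ at fixed $\ve$. We need convergence of the semiflow together with its derivative, uniformly on bounded sets (Theorem \ref{thm:red}). Three features stand in the way. The firing rate is a boundary trace. The stationary state is not explicit and has boundary layers. The diffusion acts only on $g$, while the equation is to be compared with a parabolic equation in the phase.

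We deal with these by working relative to the stationary uncoupled neuron, in the probabilistic formulation of \cite{DKXZ}. The coupling acts in the direction of the noise, and its Girsanov cost over a time $1/\ve$ is of order one. Stationarity alone then bounds the trace in $L^2$. The semiflow turns out to be holomorphic in the data with uniform bounds, so uniform convergence implies $C^1$ convergence. Uniform convergence comes from a compactness lemma that uses the equation only in an interior window. The remaining tools are classical: correctors \cite{PSV}, Morse decompositions \cite{Con}, and the cone arguments of normal hyperbolicity \cite{BLZ}. Normal hyperbolicity was used for smooth mean-field models in \cite{GPPP,LP1,LP2}.

We point out two limitations. In \cite{Cai06,CDZ} the diffusion coefficient is $a_0+a_1N(t)$, where $a_1$ is inversely proportional to the size of the network. We take $a_1=0$, and our change of measure does not cover $a_1>0$. Also, the admissible size of $\ve$ depends on a bound for the initial data, although this bound is arbitrary.

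Section \ref{sec:2} introduces the reduced equation and states the results. Section \ref{sec:3} proves the results on the long time behavior, first for the reduced equation and then for the full model. Section \ref{sec:4} proves the reduction theorem. The appendix contains estimates on the stationary state.

\section{A reduced model and long time behavior}\label{sec:2}

\subsection{The kinetic model and its solutions}

Throughout, $g_1=\ve\gamma$, and the parameters $g_L,V_E,V_F,g_0,a,\gamma$ are fixed while $\ve$ is small. Let $\mu$ be the probability density on $(0,\infty)$ proportional to $e^{-(g-g_0)^2/2a}$, and write $\mu(\varphi)=\int\varphi\,\mu\,dg$. We assume that the mean conductance is above threshold:
\begin{equation}\label{eq:supra}
m:=\mu(g)>g_F .
\end{equation}
Since $m>g_0$, this holds in particular when $g_0\ge g_F$.

Set $u=\log\frac{V_E}{V_E-v}$, $U=\log\frac{V_E}{V_E-V_F}$ and $h(u)=g_L(e^u-1)$, so that $h(U)=g_F$. A neuron with input $N$ is the process $X_t=(u_t,G_t)\in[0,U)\times[0,\infty)$ given by
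\begin{equation}\label{eq:sde}
du_t=(G_t-h(u_t))\,dt-U\,dn_t,\qquad dG_t=\frac{g_0-G_t}{\ve}\,dt+\gamma N(t)\,dt+\sqrt{\frac{2a}\ve}\,dB_t+dL_t .
\end{equation}
Here $B$ is a Brownian motion, $L$ reflects $G$ at $0$, and $n_t$ counts the times at which $u$ reaches $U$ and is reset to $0$. The process is constructed path by path, and by It\^o's formula its law solves \eqref{eq:vc}--\eqref{eq:bc} weakly \cite{DKXZ}. By a \emph{solution} of \eqref{eq:vc}--\eqref{eq:N} we mean the law of such a process with $N\in L^2_{\rm loc}$ and $\int_0^tN=\EE n_t$ for all $t$.

For constant $g_{\rm in}>0$, the process has a unique invariant probability measure, and this measure has a density \cite{DKXZ}. Let $\pi=\pi_\ve$ be the one for $N\equiv0$, with density $p_*$. Its $g$-marginal is $\mu$. We write solutions as $p=fp_*$ and use the space
\[
\cH=L^2(W\pi),\qquad W(g)=1+g/m,\qquad \|f\|^2=\iint W\,\frac{p^2}{p_*}\,dv\,dg .
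\]
Let $\mathcal B_R$ be the set of real $f\in\cH$ with $\int f\,d\pi=1$ and $\|f\|\le R$. Let $\cP_R$ be the set of its nonnegative elements. By Lemma \ref{lem:stat}, any bounded probability density with compact support in $(0,V_F)\times(0,\infty)$ belongs to $\cP_R$ with $R$ independent of $\ve$. We denote the solution map by $\Phi^t$. Formula \eqref{eq:fix} below extends it to data that change sign.

\subsection{Asymptotic reduction to an equation for the phase}

Let $\TT=\mathbb R/2\pi\mathbb Z$, and let $\av{\cdot}$ be the average over $\TT$. Norms, Fourier coefficients, convolutions and densities on $\TT$ refer to this normalized measure. By \eqref{eq:supra}, a neuron with conductance frozen at $m$ fires periodically. Its period $T$, frequency $\omega$ and phase $\theta$ are
\[
T=\int_0^U\frac{du}{m-h(u)},\qquad \omega=\frac{2\pi}T,\qquad \theta(u)=\omega\int_0^u\frac{du'}{m-h(u')} .
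\]
Solving the linear equation $\dot v=J(v,m)$ gives $\theta'(u)=\omega\,\zeta(\theta(u))$, where for $0\le x<2\pi$
\begin{equation}\label{eq:kappa}
\zeta(x)=\frac{m+g_Le^{\kappa x}}{m(m+g_L)},\qquad \kappa=\frac{m+g_L}{\omega}=-\frac1{2\pi}\log\Bigl(1-\frac{V_F}{V_E}\Bigl(1+\frac{g_L}m\Bigr)\Bigr).
\end{equation}
Since $\zeta(2\pi^-)-\zeta(0)=\frac1{m-g_F}-\frac1m$, we have
\begin{equation}\label{eq:kernel}
\zeta=\av\zeta+\frac{g_F}{2\pi m(m-g_F)}\,\cK,\qquad \cK(x)=\frac{2\pi e^{\kappa x}}{e^{2\pi\kappa}-1}-\frac1\kappa .
\end{equation}
For $\kappa=0$ we set $\cK(x)=x-\pi$. In all cases $|\cK|\le2\pi$, $\hat\cK_0=0$, and $\hat\cK_k=1/(\kappa-ik)$ for $k\ne0$.

Let $\cL=a\p_g^2-(g-g_0)\p_g$, and define $\psi$ by
\[
\psi(0)=0,\qquad \psi'(g)=\frac1{a\mu(g)}\int_g^\infty(g'-m)\mu(g')\,dg' .
\]
Then $\cL\psi=m-g$ and $\psi'(0)=0$. Moreover $0\le\psi'\le1$, because $m\ge g_0$ and $\int_g^\infty(g'-g_0)\mu=a\mu(g)$. The phase diffusivity and the effective coupling are
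\begin{equation}\label{eq:beta}
D=a\,\mu(\psi'^2)\,\omega^2\av{\zeta^2},\qquad \beta=\frac{\gamma\,\mu(\psi')\,g_F}{D\,T^2\,m(m-g_F)} .
\end{equation}
The reduced equation, in the slow time $s=D\ve t$, is
\begin{equation}\label{eq:red}
\p_s\rho=\p_x^2\rho-\beta\,\p_x(\rho w),\qquad w=\cK*\rho,\qquad \av\rho=1,\qquad x\in\TT .
\end{equation}
Let $\Sigma_s$ be its semiflow on $L^2(\TT)$. It commutes with the rotations $\cR_y\rho=\rho(\cdot-y)$. For real data the $L^1$ norm does not increase, and $|w|\le2\pi\|\rho\|_{L^1}$. Standard parabolic estimates therefore give the following facts. Real solutions are global and bounded. For $s>0$, $\Sigma_s$ and its derivative map bounded sets into bounded sets of $H^1$, and they depend continuously on $s$ and $\kappa$, uniformly on bounded sets. For $s\ge1$, $\Sigma_s$ maps all probability densities into one bounded set of $H^1$, which depends only on $\beta$.

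To compare the two equations, put $e_k=e^{ik\theta(u)}$ and $(f,\varphi)=\int f\bar\varphi\,d\pi$. Lemma \ref{lem:lln} shows that in the variables $(\theta,g)$ the measure $\pi$ converges to $\frac{dx}{2\pi}\otimes\mu$. Define
\[
\Pi f=\sum_{|k|<K_\ve}\Bigl(1-\frac{|k|}{K_\ve}\Bigr)(f,e_k)\,e^{ikx},\qquad
\iota F=\hat F_0+\sum_{0<|k|<K_\ve}\hat F_k\,\bigl(e_k-(e_k,1)\bigr).
\]
Both maps preserve mass, and $\Pi$ preserves positivity. We let $K_\ve\to\infty$ so slowly that the following properties hold for small $\ve$:
\begin{itemize}
\item $\Pi:\cH\to L^2(\TT)$ and $\iota:L^2(\TT)\to\cH$ have norm at most $2$;
\item $\Pi\iota\to I$ uniformly on compact sets;
\item $\iota F-F\circ\theta\to0$ uniformly when $F$ is smooth.
\end{itemize}

\begin{theorem}\label{thm:red}
Assume \eqref{eq:supra}. There is $\omega_\ve=\omega+O(\ve)$ with the following property. Let $R>0$ and $0<s_1<s_2$. For small $\ve$, each $f\in\mathcal B_R$ has a unique solution for $D\ve t\le s_2+1$. For $D\ve t\le s_2$, the maps $f\mapsto\Phi^tf\in\cH$ and $f\mapsto N\in L^2(t,t+T)$ are $C^1$, with derivatives bounded independently of $\ve$ and $t$. As $\ve\to0$, uniformly for $s=D\ve t\in[s_1,s_2]$,
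\begin{gather}
\bigl\|\Phi^t-\iota\,\cR_{\omega_\ve t}\,\Sigma_s\,\Pi\bigr\|_{C^1(\mathcal B_R;\cH)}\to0,\label{eq:C1}\\
\sup_{f\in\mathcal B_R}\bigl\|N-T^{-1}(\Sigma_s\Pi f)(-\omega_\ve\,\cdot)\bigr\|_{L^2(t,t+T)}\to0 .\label{eq:Nlim}
\end{gather}
\end{theorem}

\subsection{Long time behavior: Main results}

We say that a solution \emph{converges} to a steady or periodic solution $(f^\sharp,N^\sharp)$ if, for some time shift $\tau$ and some $C$,
\begin{equation}\label{eq:conv}
\|f(t)-f^\sharp(t+\tau)\|+\|N-N^\sharp(\cdot+\tau)\|_{L^2(t,t+T)}\le Ce^{-c\ve t},\qquad t\ge0 .
\end{equation}
The rate $c>0$ will not depend on $\ve$ or on the solution. An orbit $\Gamma$ is \emph{exponentially stable} if \eqref{eq:conv} holds for all data near $\Gamma$, with $C\le C_0\dist(f(0),\Gamma)$. It is \emph{unstable} if it has a neighborhood that is left by solutions starting arbitrarily close to it. Periodic orbits are understood to be non-constant. In both theorems below we assume \eqref{eq:supra}, and $R$ is any sufficiently large number.

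\begin{theorem}\label{thm:onset}
Let $\kappa\le1$ and $\beta_c=1+\kappa^2$. There is $\beta^+(\kappa)>\beta_c$ such that the following holds for $\ve<\ve_0$, where $\ve_0>0$ depends on $R$ and on the parameters.
\begin{enumerate}
\item If $\beta<\beta_c$, there is exactly one steady state in $\cP_R$. It is exponentially stable, and every solution starting in $\cP_R$ is global and converges to it.
\item If $\beta_c<\beta<\beta^+$, then $\cP_R$ contains exactly one steady state and exactly one periodic orbit $\Gamma$. The steady state is unstable and $\Gamma$ is exponentially stable. Every solution starting in $\cP_R$ is global and converges to one of the two. The data whose solutions converge to $\Gamma$ form an open and dense subset of $\cP_R$.
\end{enumerate}
As $\ve\to0$, the period of $\Gamma$ tends to $T$, and the amplitude of its firing rate stays away from zero. For $\kappa>1$ and $\beta_c<\beta<\beta^+(\kappa)$, an exponentially stable periodic orbit still exists for small $\ve$.
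\end{theorem}

The condition $\kappa\le1$ is mild. For the usual ratio $V_F/V_E=3/14$, it holds as soon as $m\ge1.003\,g_F$. By \eqref{eq:beta}, $\beta=0$ when $g_L=0$, which agrees with the absence of oscillations in \cite{CDZ}.

The second theorem applies at any distance from onset. By \eqref{eq:kappa}, $\kappa$ is small when $V_F/V_E$ is small and $g_L/m$ is bounded.

\begin{theorem}\label{thm:large}
Let $\beta>1$ with $\sqrt\beta\notin\mathbb N$. There is $\kappa_0(\beta)>0$ such that the following holds for $\kappa<\kappa_0$ and $\ve<\ve_0$, where $\ve_0>0$ depends on $R$ and on the parameters.
\begin{enumerate}
\item $\cP_R$ contains exactly one steady state and at most $\lfloor\sqrt\beta\rfloor$ periodic orbits. Every solution starting in $\cP_R$ is global and converges to one of these.
\item One periodic orbit $\Gamma$ is exponentially stable. The steady state and all other periodic orbits are unstable. As $\ve\to0$, the period of $\Gamma$ tends to $T$, and the amplitude of its firing rate stays away from zero.
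\item If $\beta<4$, the basin of $\Gamma$ is open and dense in $\cP_R$.
\end{enumerate}
Moreover, for every such $\beta$ and $\kappa$ there is an open and dense set $\mathcal U$ of probability densities in $L^2(\TT)$ with the following property. Let $p_{\rm init}$ be bounded, with compact support in $(0,V_F)\times(0,\infty)$ and with phase marginal in $\mathcal U$. Then its solution converges to $\Gamma$ for all small $\ve$.
\end{theorem}

\section{Long time behavior: Proofs of main results}\label{sec:3}

In this section we take Theorem \ref{thm:red} for granted. We first verify two properties of the reduced equation, and then transfer its dynamics to the kinetic model.

\begin{description}
\item[(H1)] There are disjoint $\Sigma$-invariant sets $C_0=\{1\},C_1,\dots,C_J$. For $j\ge1$, $C_j$ consists of the translates of a smooth, positive, non-constant density. At each $\rho\in C_j$, the mean-zero functions split as $E^u\oplus\mathbb R\p_x\rho\oplus E^s$, invariantly under the linearized flow and under rotations. The space $E^u$ is finite-dimensional, consists of smooth functions and is exponentially expanded. The space $E^s$ is exponentially contracted.
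\item[(H2)] These sets can be ordered so that every orbit of probability densities defined for all $s\in\mathbb R$ either lies in one of them, or tends to one of them as $s\to-\infty$ and to a lower one as $s\to+\infty$.
\end{description}
We call orbits defined for all times \emph{complete}. Complete orbits of probability densities are smooth, positive and uniformly bounded in $H^1$.

\subsection{The reduced equation near onset}

\begin{lemma}\label{lem:entropy}
If $\kappa\le1$ and $\beta\le\beta_c$, the only complete orbit of probability densities of \eqref{eq:red} is $\rho\equiv1$.
\end{lemma}

\begin{proof}
With $I=\av{(\p_x\rho)^2/\rho}$, we have
\[
\frac d{ds}\av{\rho\log\rho}=-I+\beta\av{w\,\p_x\rho}=-I+\beta\sum_{k\ne0}\frac{k^2}{\kappa^2+k^2}|\hat\rho_k|^2 .
\]
Let $-\phi''=\rho-1$. Since $\av{\phi''\phi'^2}=0$, we have $\av{\rho\phi'^2}=\av{\phi'^2}$. Therefore
\[
0\le\Bigl\langle\rho\Bigl(\frac{\p_x\rho}\rho-\phi'\Bigr)^2\Bigr\rangle=I-\sum_{k\ne0}\Bigl(2-\frac1{k^2}\Bigr)|\hat\rho_k|^2 .
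\]
For $\kappa\le1$,
\[
\frac{(1+\kappa^2)k^2}{\kappa^2+k^2}\le\frac{2k^2}{1+k^2}\le2-\frac1{k^2},
\]
and the last inequality is strict for $|k|\ge2$. So the entropy does not increase. If its derivative vanishes, then $\rho=1+A\cos(x-x_0)$ and $\p_x\rho=\rho\phi'$, which forces $A=0$. Hence the $\alpha$-limit set of a complete orbit is $\{1\}$. The entropy is then zero along the whole orbit.
\end{proof}

\begin{proposition}\label{prop:hopf}
If $\kappa\le1$ and $\beta<\beta_c$, then (H1) and (H2) hold with $J=0$ and $E^u=0$. For every $\kappa$ there is $\beta^+>\beta_c$ such that, for $\beta_c<\beta<\beta^+$, (H1) holds with $J=1$, $E^u\neq0$ on $C_0$ and $E^u=0$ on $C_1$. If $\kappa\le1$, (H2) holds too.
\end{proposition}

\begin{proof}
Put $z_k=\beta/(\kappa-ik)$. In Fourier variables, \eqref{eq:red} reads
\[
\dot{\hat\rho}_k=\lambda_k\hat\rho_k-ik\sum_{j\ne0,k}z_j\hat\rho_j\hat\rho_{k-j},\qquad \lambda_k=-k^2-ikz_k,\qquad \operatorname{Re}\lambda_k=k^2\Bigl(\frac\beta{\kappa^2+k^2}-1\Bigr).
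\]
Together with Lemma \ref{lem:entropy}, this proves the first claim.

At $\beta=\beta_c$ only the modes $\pm1$ are critical, and they cross the imaginary axis transversally. There is a rotation-invariant center manifold \cite{Hen}, parametrized by $A=\hat\rho_1$. At $\beta_c$ we have $z_1=\kappa+i$ and $\lambda_1=-i\kappa$, and
\[
2\lambda_1-\lambda_2=\frac{-6i}{\kappa-2i},\qquad z_1(z_2+\bar z_1)=\frac{(1+\kappa^2)(2\kappa-i)}{\kappa-2i} .
\]
On the center manifold, $\hat\rho_2=-2iz_1A^2/(2\lambda_1-\lambda_2)$ to leading order. The cubic term in the equation for $A$ is $-i(z_2+\bar z_1)\hat\rho_2\bar A$. Thus
\[
\dot A=A\Bigl(\lambda_1(\beta)-\tfrac13(1+\kappa^2)(1+2i\kappa)|A|^2+O\bigl(|A|^4+|\beta-\beta_c||A|^2\bigr)\Bigr).
\]
By symmetry, $|A|$ solves a closed equation. For $\beta$ slightly above $\beta_c$, this equation has exactly one small positive equilibrium, which is linearly stable. This gives $C_1$ and (H1).

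Now let $\kappa\le1$. By compactness and Lemma \ref{lem:entropy}, all complete orbits tend to $1$ uniformly as $\beta\to\beta_c$. They therefore lie on the center manifold. There, the only small complete orbits are $C_0$, the orbits in $C_1$, and the connections from $C_0$ to $C_1$.
\end{proof}

\subsection{The reduced equation far from onset}

For $\kappa=0$ we have $w=\phi_\rho'$, where $-\phi_\rho''=\rho-\av\rho$. Then \eqref{eq:red} is the one-dimensional Keller--Segel equation on the circle. Its steady states are classical \cite{RT}; see \cite{CGPS} for related models. We include the short argument, since we also need their nondegeneracy.

\begin{proposition}\label{prop:toda}
Let $\kappa=0$, $\beta>1$ and $\sqrt\beta\notin\mathbb N$. Then (H1) and (H2) hold with $J=\lfloor\sqrt\beta\rfloor$. The densities in $C_j$ have minimal period $2\pi/j$, and $E^u=0$ only on $C_1$.
\end{proposition}

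\begin{proof}
The free energy $\mathcal F=\av{\rho\log\rho}-\frac\beta2\av{\phi_\rho'^2}$ decreases at the rate $\av{\rho\,|(\log\rho-\beta\phi_\rho)'|^2}$. Hence the steady states are the functions $\rho=e^q$, where $q$ is a $2\pi$-periodic solution of
\[
q''+\beta V'(q)=0,\qquad V(q)=e^q-1-q .
\]
Let $\tau(E)$ be the period of the orbit of energy $E$ of $q''+V'(q)=0$. It tends to $2\pi$ as $E\to0$, and to $\infty$ as $E\to\infty$. By Chicone's criterion \cite{Chi}, $\tau'>0$ provided that $(V/V'^2)''>0$ for $q\ne0$. Here
\[
(V/V'^2)''=\frac{e^qb(q)}{V'(q)^4},\qquad b(q)=e^{2q}+4e^q-5-(4e^q+2)q .
\]
Since $b(0)=0$ and $b'(q)=4e^q(\sinh q-q)$, the criterion applies. A solution of minimal period $2\pi/j$ corresponds to $\tau(E)=2\pi\sqrt\beta/j$. So there is exactly one circle $C_j$ of such solutions for each $1\le j<\sqrt\beta$, and there are no others. Ordering the sets by the value of $\mathcal F$ gives (H2).

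The linearization at a steady state $\rho$ is $y\mapsto(\rho\,(y/\rho-\beta\phi_y)')'$. It is self-adjoint in the $H^{-1}$ space weighted by $\rho$, with quadratic form $-Q$, where $Q(y)=\av{y^2/\rho}-\beta\av{\phi_y'^2}$. Let $0=\nu_0<\nu_1\le\nu_2<\nu_3\le\dots$ be the periodic eigenvalues of $-\chi''=\nu\rho\chi$. Let $\chi_n$ be eigenfunctions that are orthonormal for the weight $\rho$. For $y=\rho\sum_{n\ge1}c_n\chi_n$ we find
\[
Q(y)=\sum_{n\ge1}c_n^2\,(1-\beta/\nu_n).
\]

On $C_0$ the eigenvalues are the squares of the integers, so $Q$ is nondegenerate and $E^u\ne0$. On $C_j$, the equation $\chi''+\beta\rho\chi=0$ has the periodic solution $q'$. The second solution, obtained by differentiating with respect to the energy, is not periodic because $\tau'\neq0$. So the kernel of $Q$ is $\mathbb R\rho'$, and (H1) follows.

The function $q'$ has $2j$ zeros, so $\beta\in\{\nu_{2j-1},\nu_{2j}\}$ by the oscillation theorem \cite{MW}. Hence $E^u\ne0$ for $j\ge2$. Finally, the set with the least free energy has no unstable direction, since its unstable manifold would lead to a lower one. This set must be $C_1$.
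\end{proof}

\subsection{The full model: Proofs of Theorems \ref{thm:onset} and \ref{thm:large}}

Fix $(\bar\kappa,\beta)$ such that the corresponding semiflow $\bar\Sigma$ satisfies (H1) and (H2). We consider kinetic models with this $\beta$ and with $|\kappa-\bar\kappa|\le\delta$. For Theorem \ref{thm:onset} we take $\bar\kappa=\kappa$, and for Theorem \ref{thm:large} we take $\bar\kappa=0$. We need a standard property of Morse decompositions \cite{Con}.

\begin{lemma}\label{lem:pseudo}
Let $S\ge1$, and let $r'>0$ be small. There is $\delta'>0$ such that every sequence of probability densities with $\|\rho_{l+1}-\bar\Sigma_S\rho_l\|_{L^2}\le\delta'$ eventually stays within $r'$ of a single $C_j$. If $J=1$ and $C_1$ is the lower set, there is also $l_1$ such that every such sequence either stays within $r'$ of $C_0$ for $l\ge l_1$, or comes within $r'$ of $C_1$.
\end{lemma}

\begin{proof}
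Suppose that the first claim fails for sequences $\rho^n$ with $\delta'_n\to0$. By compactness, shifts $\rho^n_{l_n+\cdot}$ with $l_n\to\infty$ converge along a subsequence to a complete orbit. Put $d^n_j=\liminf_l\dist(\rho^n_l,C_j)$, and assume that these numbers converge as $n\to\infty$. If the shifts $l_n$ are late enough, then $d_j^n\to0$ for every set $C_j$ that the limit orbit approaches.

Let $C_j$ be the lowest set with $d^n_j\to0$. At arbitrarily late times, $\rho^n$ comes within $o(1)$ of $C_j$ and then leaves its $r'$-neighborhood. Shift to such a first exit time. The limit orbit stays within $r'$ of $C_j$ in the past, and does not lie in $C_j$. By (H2) it tends to a lower set $C_i$. Then $d_i^n\to0$, a contradiction.

If the second claim fails, shift to times $l_n\to\infty$ at which $\rho^n$ is not within $r'$ of $C_0$. The limit orbit is not $\equiv1$, so it tends to $C_1$. Then $\rho^n$ comes within $r'$ of $C_1$, again a contradiction.
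\end{proof}

We choose constants in the following order: $S$ large, $r$ small, $r'\ll r$, $\delta$ small, and finally $\ve$ small. Only $\ve$ will depend on $R$ and on the kinetic parameters. Let $t_S$ be the first time with $D\ve t_S\ge S$ and $\omega_\ve t_S\in2\pi\mathbb Z$, and put $\Phi=\Phi^{t_S}$.

By Theorem \ref{thm:red}, $\Phi$ maps $\cP_R$ into $\cP_{R_0}$, where $R_0$ depends only on $\beta$. Hence solutions are global. On $\mathcal B_{R_0+1}$, the map $\Phi$ is as close as we wish to $\iota\bar\Sigma_S\Pi$ in $C^1$. We call a solution, possibly sign-changing, \emph{trapped} if it stays within $r$ of $\iota C_j$ for all $t\ge0$. We call it \emph{completely trapped} if it exists and does so for all $t\in\mathbb R$.

\medskip\noindent\emph{Step 1: every solution is eventually trapped.}
Let $f\in\cP_R$. For $l\ge1$, the sequence $\rho_l=\Pi\Phi^lf$ satisfies the hypothesis of Lemma \ref{lem:pseudo}, and $\Phi^lf-\iota\rho_l$ is small. So $\Phi^lf$ is eventually within $3r'$ of one set $\iota C_j$. Now apply \eqref{eq:C1} for $t\in[t_S,2t_S]$. It shows that the solution is eventually within $r/2$ of $\iota C_j$ at all times.

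\medskip\noindent\emph{Step 2: cone estimates.}
Let $f,\tilde f$ be within $r$ of $\iota C_j$. We call them \emph{close} if $d=f-\tilde f$ satisfies $\|d\|\le\sqrt r$. Choose a base point $\rho\in C_j$ with $\|f-\iota\rho\|\le r$. Decompose $\Pi d=d^u+[d]\,\p_x\rho+d^s$ as in (H1), with $[d]=0$ if $j=0$. Put
\[
|d|_u=\|d^u\|_{L^2},\qquad |d|_s=\bigl\|d-\iota(d^u+[d]\,\p_x\rho)\bigr\| .
\]
Then $\|d\|$ is comparable to $\max(|d|_u,|[d]|,|d|_s)$, with constants independent of $S$. Since $C_j$ is a smooth curve or a point, close pairs satisfy
\begin{equation}\label{eq:chord}
|d|_u+|d|_s\le Cr .
\end{equation}
Let $d'=\Phi f-\Phi\tilde f$. By the mean value theorem, $\|d'-\iota D\bar\Sigma_S(\rho)\Pi d\|$ is a small multiple of $\|d\|$. Using (H1) and $\Pi\iota\to I$ on compact sets, we obtain
\begin{equation}\label{eq:cone}
|d'|_u\ge\Lambda|d|_u-\eta\|d\|,\qquad \bigl|[d']-[d]\bigr|\le\eta\|d\|,\qquad |d'|_s\le\Lambda^{-1}|d|_s+\eta\|d\| .
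\end{equation}
Here $\Lambda$ is as large as we wish by the choice of $S$, and $\eta$ is as small as we wish by the later choices. Moving the base point by $O(\sqrt r)$ changes each coordinate by at most $\eta\|d\|$, so the choice of base point does not matter. We claim that, for close initial values with $d\ne0$,
\begin{align}
|d|_u&<\max(|[d]|,|d|_s)&&\text{if both solutions are trapped},\label{eq:A}\\
|d|_s&<|[d]|&&\text{if both are completely trapped}.\label{eq:B}
\end{align}

Suppose that \eqref{eq:A} fails. Then $\|d\|\le Cr$ by \eqref{eq:chord}, so the images under $\Phi$ are again close. By \eqref{eq:cone}, they also violate \eqref{eq:A}, and $|d'|_u\ge2|d|_u$. Iteration contradicts \eqref{eq:chord}.

Suppose that \eqref{eq:B} fails. Then $\|d\|\le Cr$ by \eqref{eq:A} and \eqref{eq:chord}. Since $\bar\Sigma_S$ acts on $C_j$ by a rotation, the values at time $-t_S$ are close too. Let $d_-$ be their difference. If $|d_-|_s<|[d_-]|$, then \eqref{eq:A} and \eqref{eq:cone} give $|d|_s<|[d]|$, which is false. So $d_-$ violates \eqref{eq:B}, and \eqref{eq:cone} gives $|d_-|_s\ge2|d|_s$. Backward iteration contradicts \eqref{eq:chord}.

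\medskip\noindent\emph{Step 3: completely trapped solutions.}
For $j=0$, \eqref{eq:B} shows that there is at most one such solution. It coincides with its time shifts, so it is a steady state.

Let $j\ge1$, and let $\tilde f$ be completely trapped. Apply \eqref{eq:C1} starting from time $-t_S$. We get
\begin{equation}\label{eq:sweep}
\tilde f(t)=\iota\,\cR_{\omega t}F+o(1)\quad\text{for }|t|\le3T,\qquad \dist(F,C_j)\le Cr,
\end{equation}
where $F$ lies in a fixed compact set. So $\tilde f$ goes around $\iota C_j$ during each period $T$. Let $f$ be any point within $r$ of $\iota C_j$. While $\tilde f(t)$ passes close to $f$, the function $t\mapsto[f-\tilde f(t)]$ changes sign. This function is continuous, because it involves only finitely many moments $(\tilde f(t),e_k)$. Hence it vanishes at some time.

If $f$ is itself a value of a completely trapped solution, \eqref{eq:B} gives $f=\tilde f(t)$ at that time. Taking $f=\tilde f(0)$ and $t\ge T/2$ shows that $\tilde f$ is periodic. Taking a general $f$ shows that all completely trapped solutions form a single periodic orbit. In all cases we denote the orbit by $\Gamma_j$, if it exists. It is a closed set, by continuity of $\Phi^t$.

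The densities in $C_1$ have minimal period $2\pi$. By \eqref{eq:sweep}, the minimal period $T_\ve$ of $\Gamma_1$ is therefore $T+O(r)$. Along a subsequence, the limit of $F$ is invariant under the rotation by the small angle $\omega\lim T_\ve-2\pi$. If this angle were not zero, the limit would be invariant under a rotation close to a half turn. That is impossible near $C_1$. So $T_\ve\to T$. By \eqref{eq:Nlim}, the amplitude of the firing rate stays away from zero.

\medskip\noindent\emph{Step 4: trapped solutions converge.}
On $\mathcal B_{R_0+1}$, $\Phi$ is the sum of a bounded map with finite-dimensional range and a map with Lipschitz constant $1/2$. So it halves the Kuratowski measure of non-compactness, and bounded orbits are precompact. The $\omega$-limit set of a trapped solution is thus nonempty, and it consists of values of completely trapped solutions. In particular, $\Gamma_j$ exists.

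Let $f_l=\Phi^lf$. By Step 3 there is $k_l\in\Gamma_j$, close to $f_l$, such that $d_l=f_l-k_l$ satisfies $[d_l]=0$. By \eqref{eq:cone} and \eqref{eq:A}, the difference $d_l'=f_{l+1}-\Phi k_l$ satisfies $\|d_l'\|\le C(\Lambda^{-1}+\eta)\|d_l\|$. By \eqref{eq:A} and \eqref{eq:B}, $\|k_{l+1}-\Phi k_l\|\le C|[d'_l]|$. Hence
\[
\|d_{l+1}\|+\|k_{l+1}-\Phi k_l\|\le\tfrac14\|d_l\| .
\]
On $\Gamma_j$ the map $\Phi$ is a time shift, so it is invertible. For nearby points of $\Gamma_j$, it multiplies $[d]$ by $1+O(\eta)$. Therefore $\Phi^{-l}k_l$ is a Cauchy sequence, and its limit $k\in\Gamma_j$ satisfies $\|f_l-\Phi^lk\|\le C4^{-l}\|d_0\|$. Comparing $k_0$ with a nearest point of $\Gamma_j$, and using \eqref{eq:A} and \eqref{eq:B}, we find $\|d_0\|\le C\dist(f,\Gamma_j)$. The Lipschitz bounds in Theorem \ref{thm:red} now give \eqref{eq:conv}.

Together with Step 1, this shows that every solution from $\cP_R$ converges to one of the $\Gamma_j$. In particular, there are no other steady states or periodic orbits in $\cP_R$.

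\medskip\noindent\emph{Step 5: existence and stability.}
Suppose that $E^u=0$ on $C_j$. Whenever $\dist(f,\iota C_j)\le r$, we have
\[
\dist(\Phi f,\iota C_j)\le\tfrac14\dist(f,\iota C_j)+\tfrac14r' .
\]
So every solution that comes within $3r'$ of $\iota C_j$ is trapped from time $t_S$ later on. This applies to $\iota\rho$ with $\rho\in C_j$, which is a probability density. By Step 4, $\Gamma_j$ exists, consists of probability densities, and is exponentially stable. This argument uses only (H1), which proves the last sentence of Theorem \ref{thm:onset}.

The steady state $\Gamma_0$ always exists. Indeed, $I-D\bar\Sigma_S(1)$ is invertible on mean-zero functions, so $I-\iota D\bar\Sigma_S(1)\Pi$ has a uniformly bounded inverse. Since $\Phi1-1$ is small, the contraction principle gives a fixed point of $\Phi$ within $r'$ of $1$. It is completely trapped, hence steady by Step 3. It defines a signed invariant measure of mass one for \eqref{eq:sde} with a constant input. By uniqueness of the invariant probability measure, it is nonnegative.

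Suppose that $E^u\ne0$ on $C_j$ and that $\Gamma_j\subset\cP_R$. By Step 1, $\Gamma_j$ lies within $r/2$ of $\iota C_j$. Take $f\in\Gamma_j$ with base point $\rho$, and a unit vector $e\in E^u$. For small $\tau>0$, the function $\tilde f=(1-\tau)f+\tau\iota(\rho+\sqrt r\,e)$ is a probability density. The difference $\tilde f-f=\tau(\sqrt r\,\iota e+O(r))$ violates \eqref{eq:A}. So $\tilde f$ is not trapped, and $\Gamma_j$ is unstable.

\medskip\noindent\emph{Step 6: the basin of the limit cycle.}
The basin of $\Gamma=\Gamma_1$ is open by Step 5. For density we use that $D\Sigma_s(\rho_0)$ has dense range. Indeed, the adjoint of the linearized equation is
\[
-\p_s\varphi=\p_x^2\varphi+\beta w\,\p_x\varphi+\beta\,\cK(-\,\cdot)*(\rho\,\p_x\varphi).
\]
Its solutions satisfy $\|\p_s\varphi+\p_x^2\varphi\|_{L^2}\le C\|\p_x\varphi\|_{L^2}$. By the backward uniqueness theorem of Lions and Malgrange \cite{LM}, a solution of this inequality that vanishes at one time vanishes identically. So the adjoint of $D\Sigma_s(\rho_0)$ is injective.

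Let $J=1$, which covers Theorem \ref{thm:onset}(2) and the case $\beta<4$ of Theorem \ref{thm:large}. By the second part of Lemma \ref{lem:pseudo} and Step 5, there is $l_2$, independent of $\ve$, such that every solution outside the basin is trapped near $\iota C_0$ from time $l_2t_S$ on. Suppose that, along a sequence $\ve\to0$, the complement of the basin has an interior point $f^\ve$ in $\cP_R$. Replacing $f^\ve$ by $(1-\tau)f^\ve+\tau$ with small $\tau$, we may assume that $\inf f^\ve>0$ and $\|f^\ve\|<R$. We may also assume that $\Pi f^\ve\rightharpoonup\rho_0$.

Choose a real mean-zero trigonometric polynomial $y$ such that $D\Sigma_{l_2S}(\rho_0)y$ is very close to a unit vector of $E^u$. By parabolic smoothing, $D\Sigma_{l_2S}(\Pi f^\ve)y\to D\Sigma_{l_2S}(\rho_0)y$. By \eqref{eq:C1}, for small $\ve$ and then small $\tau$, the difference $\Phi^{l_2}(f^\ve+\tau\iota y)-\Phi^{l_2}f^\ve$ violates \eqref{eq:A}. But both data lie in $\cP_R$ and outside the basin, so both solutions are trapped. This contradiction proves density.

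Finally, let $J$ be arbitrary. Let $\mathcal U$ be the open set of probability densities whose orbit under $\Sigma_S$ comes to a distance less than $r'$ from $C_1$. By Lemma \ref{lem:pseudo}, its complement is covered by countably many closed sets. On each of them, the orbit stays within $r$ of some $C_j$, $j\ne1$, from some time $lS$ on. The proof of \eqref{eq:A} applies to $\Sigma_S$ itself, with $\iota=\Pi=I$. The perturbation argument just given therefore shows that these sets have empty interior. By Baire's theorem, $\mathcal U$ is dense.

If $p_{\rm init}$ is as in Theorem \ref{thm:large}, then $\Pi f$ converges to its phase marginal. By \eqref{eq:C1}, for small $\ve$ the solution comes within $3r'$ of $\iota C_1$. It converges to $\Gamma$ by Step 5. In view of Propositions \ref{prop:hopf} and \ref{prop:toda}, this completes the proofs of Theorems \ref{thm:onset} and \ref{thm:large}. \qed

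\section{The fast conductance limit}\label{sec:4}

We now prove Theorem \ref{thm:red}. In this section $X$ is the \emph{uncoupled} process, that is, \eqref{eq:sde} with $N\equiv0$. The symbol $\EE$ refers to its stationary version, defined for $t\in\mathbb R$, and $\EE_z$ to the process started at $z=(u,g)$. Constants do not depend on $\ve$. Two copies of $G$ driven by the same Brownian motion satisfy
\begin{equation}\label{eq:contr}
|G_t-G'_t|\le|G_0-G_0'|\,e^{-t/\ve}.
\end{equation}
Also, $n_t\le1+U^{-1}\int_0^tG$, so $n_T$ has bounded moments of all orders.

\subsection{A corrected phase}

Define
\[
\Theta_t=\theta(u_t)+2\pi n_t+\ve\,\theta'(u_t)\psi(G_t).
\]
Since $\cL\psi=m-g$, $\psi'(0)=0$ and $\theta'(u)(m-h(u))=\omega$, It\^o's formula gives
\begin{equation}\label{eq:Theta}
d\Theta_t=\omega\,dt+\sqrt\ve\,\sigma_t\,dB_t+\ve\,\alpha(dt),\qquad \sigma_t=\sqrt{2a}\,\theta'(u_t)\psi'(G_t),
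\end{equation}
where
\[
\alpha(dt)=\theta''(u_t)(G_t-h(u_t))\psi(G_t)\,dt+(\theta'(0)-\theta'(U))\psi(G_t)\,dn_t .
\]
The process $\sigma$ is bounded, and $\alpha$ is a stationary random measure. Its variation $|\alpha|([0,T])$ has bounded moments of all orders. This follows from Lemma \ref{lem:stat}(1) and from H\"older's inequality in the form $(\int_0^TG\,dn)^q\le n_T^{q-1/2}(\int_0^TG^{2q}dn)^{1/2}$.

Put $c_\ve=\EE\alpha((0,1])=O(1)$. This number contains the effect of the boundary layers, and we never need its value. Taking expectations in \eqref{eq:Theta} gives $2\pi\,\EE n_1=\omega+\ve c_\ve$. We also obtain, for $t\ge T$,
\begin{equation}\label{eq:slow}
\bigl\|e_k(X_t)-e^{ik\omega t}e_k(X_0)\bigr\|_{L^2}\le C|k|\bigl(\sqrt{\ve t}+\ve t\bigr).
\end{equation}

\begin{lemma}\label{lem:lln}
Let $b$ be bounded and continuous on $[0,T]\times\TT\times[0,\infty)$. As $\ve\to0$, the quantities
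\[
\sup_{t\le T}\dist_\TT\bigl(\theta(u_t),\theta(u_0)+\omega t\bigr),\qquad \int_0^T\Bigl(b(t,\theta(u_t),G_t)-\mu\bigl(b(t,\theta(u_0)+\omega t,\cdot)\bigr)\Bigr)dt
\]
tend to zero in probability, uniformly over starting points with $g\le K$, for every $K$. Consequently $\pi\to\frac{dx}{2\pi}\otimes\mu$ in the variables $(\theta,g)$, and $\frac12\EE\sigma_0^2\to D$.
\end{lemma}

\begin{proof}
Splitting $[0,T]$ into intervals of length $\ve$ gives $\EE_z\sup_{t\le T}G_t^4\le C/\ve$. So the corrector in $\Theta$ and the quantity $\ve|\alpha|([0,T])$ tend to zero in probability. The first claim follows from \eqref{eq:Theta}.

For the second claim we may replace $\theta(u_t)$ by $\theta(u_0)+\omega t$, and approximate $b$ by Lipschitz functions. By \eqref{eq:contr}, the correlations of Lipschitz functions of $G$ decay like $e^{-t/\ve}$, which proves the claim. Applying it to the stationary process gives the convergence of $\pi$. Finally, $\sigma^2$ is a bounded function of $(\theta,g)$ that is continuous almost everywhere.
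\end{proof}

By approximation, the lemma remains valid when $b$ is multiplied by $\zeta(x)$ or by a fixed $L^2$ function of $t$.

\subsection{Solutions on the slow time scale}

For $\xi\in L^2(0,t_0;\mathbb C)$, let $Z_t=\exp(\int_0^t\xi\,dB-\frac12\int_0^t\xi^2)$. This martingale is independent of $X_0$ and holomorphic in $\xi$. When $\|\xi\|_{L^2}\le1$, it satisfies $\|Z_t-1\|_{L^4}\le C\|\xi\|_{L^2(0,t)}$. By Girsanov's theorem, a probability density $f$ and an input $N$ give a solution on $[0,t_0]$ if and only if
\begin{equation}\label{eq:fix}
N(t)\,dt=\EE\bigl[f(X_0)Z_{t_0}\,dn_t\bigr],\qquad \xi=\gamma\sqrt{\ve/2a}\;N .
\end{equation}
The solution is then $f_t=\Phi^tf=\EE[f(X_0)Z_t\mid X_t]$. We use the same formulas to define solutions for complex $f$ of mass one. The semiflow property follows from the Markov property and from the uniqueness proved below.

\begin{lemma}[Trace estimate]\label{lem:trace}
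Let $I$ be an interval of length $T$, and let $Y$ be a square integrable random variable. The measure $\EE[Y\,dn_t]$ on $I$ has a density, whose norm in $L^2(I)$ is at most $C\|Y\|_{L^2}$.
\end{lemma}

\begin{proof}
For a bounded function $\chi$ on $I$, the inequality $2|\chi(t)\chi(t')|\le|\chi(t)|^2+|\chi(t')|^2$ gives
\[
\EE\Bigl|\int_I\chi\,dn\Bigr|^2\le\int_I|\chi(t)|^2\,\EE\bigl[n([t-T,t+T])\,dn_t\bigr].
\]
By stationarity, the measure on the right is a constant multiple of $dt$. Integrating it over $[0,T]$ shows that the constant is at most $9\,\EE n_T^2/T\le C$. The lemma follows by duality.
\end{proof}

\begin{lemma}\label{lem:local}
For each $R$ there is $s_0>0$ such that, for small $\ve$ and complex data with $\|f\|<R$, \eqref{eq:fix} has a unique solution with $t_0=s_0/(D\ve)$. Both $f_t$ and $N$ are holomorphic in $f$, and
\begin{equation}\label{eq:apriori}
\|f_t\|+\|N\|_{L^2(t,t+T)}\le CR,\qquad \|1_{g>K}f_t\|^2\le CR^2\bigl(K^{-1}+e^{-t/\ve}\bigr)\quad(K\ge1).
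\end{equation}
\end{lemma}

\begin{proof}
Let $\|\xi\|_{L^2}\le1$, and define $N$ by the first formula in \eqref{eq:fix}. By Lemma \ref{lem:trace}, $\|N\|_{L^2(t,t+T)}\le CR$. Summing over $O(s_0/\ve)$ periods gives $\gamma\sqrt{\ve/2a}\,\|N\|_{L^2(0,t_0)}\le C\sqrt{s_0}\,R$. This is at most $1/4$ if $s_0$ is small.

We thus have a holomorphic map from the unit ball into the ball of radius $1/4$. By Cauchy's estimate, it is a contraction on the ball of radius $1/2$. Its fixed point is holomorphic in $f$. Any other solution coincides with it: the same bound shows that the continuous function $t\mapsto\|\xi\|_{L^2(0,t)}$ cannot pass from $1/4$ to $1$.

For any function $b(g)\ge0$, the Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:weight}
\int b\,|f_t|^2d\pi\le\|Z_t\|_{L^4}^2\int|f(z)|^2\bigl(\EE_z\,b(G_t)^2\bigr)^{1/2}\pi(dz).
\end{equation}
By \eqref{eq:contr}, $G_t\le G'_t+ge^{-t/\ve}$ with $G'$ stationary. The choices $b=W$ and $b=W1_{g>K}$ prove the remaining bounds.
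\end{proof}

\subsection{Compactness}

Let $P_t\varphi(z)=\EE_z\varphi(X_t)$, and let $Q_tf=\EE[f(X_0)\mid X_t]$ be its adjoint in $L^2(\pi)$. By \eqref{eq:weight} with $Z=1$, the operators $Q_t$ are uniformly bounded on $\cH$. Hence the operators $P_t$ are uniformly bounded on $\cH'=L^2(\pi/W)$.

Consider a sequence $\ve\to0$. We say that $f^\ve$ \emph{tends to} $F\in L^2(\TT)$ in one of these spaces if $f^\ve-\iota F\to0$ in its norm. In proving such statements we may always approximate $F$ by trigonometric polynomials, because $\iota$ is uniformly bounded.

\begin{proposition}\label{prop:compact}
Let $f^\ve$ be bounded in $\cH$, and let $\liminf\ve t_\ve>0$. Then a subsequence of $Q_{t_\ve}f^\ve$ tends in $\cH$ to some $F\in L^2(\TT)$.
\end{proposition}

\begin{proof}
We study the backward equation and conclude by duality. Let $\|\varphi^\ve\|_{L^2(\pi)}\le1$ and $\varphi(t)=P_t\varphi^\ve$. The function $\mathcal E(t)=\|\varphi(t)\|^2_{L^2(\pi)}$ is nonincreasing. Hence, for each $\delta>0$, every interval of length $\delta/\ve$ contains a time $t'$ with
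\begin{equation}\label{eq:good}
\mathcal E(t'-2T)-\mathcal E(t'+T)\le C_\delta\,\ve .
\end{equation}
We call such times \emph{good}.

\medskip\noindent\emph{Step 1: compactness in a window.}
Let $\Omega=(t'-2T,t'+T)\times(U/4,3U/4)\times(1,2)$, with $t'$ good. By Lemma \ref{lem:stat}(2), $\pi$ is comparable to Lebesgue measure in this window. In the interior of the state space, $\varphi$ solves
\[
\p_t\varphi=(g-h(u))\,\p_u\varphi+\ve^{-1}\cL\varphi,
\]
and it is smooth by H\"ormander's theorem \cite{Hor}. For fixed $t_1$, the process $\varphi(t_1-t,X_t)$ is a martingale. Its expected quadratic variation is the corresponding drop of $\mathcal E$. While $X$ is in the window, this variation grows at the rate $(2a/\ve)|\p_g\varphi|^2$. So \eqref{eq:good} gives
\[
\|\p_g\varphi\|_{L^2(\Omega)}\le C\ve,\qquad \|\varphi-\bar\varphi\|_{L^2(\Omega)}\le C\ve,\qquad\text{where }\bar\varphi(t,u)=\int_1^2\varphi\,dg .
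\]

Integrate the equation against $\chi\in C_c^\infty(1,2)$. After one integration by parts, the term $\ve^{-1}\int\chi\,\cL\varphi\,dg$ is bounded in $L^2$. Choose first $\int\chi=0$ and $\int g\chi=1$, and then $\int\chi=1$ and $\int g\chi=0$. We obtain
\[
\nabla_{t,u}\bar\varphi=A+\operatorname{div}_{t,u}A',\qquad \|A\|_{L^2}\le C,\qquad \|A'\|_{L^2}\le C\ve .
\]
After localization, the Fourier transform shows that $\bar\varphi(t'+\cdot,\cdot)$ is precompact in $L^2_{\rm loc}$. So a subsequence of $\varphi(t'+\cdot)$ converges in $L^2_{\rm loc}$ of the window to a function of $(t,u)$ alone.

\medskip\noindent\emph{Step 2: at good times, a subsequence of $\varphi(t')$ tends in $\cH'$ to a function on $\TT$.}
Let $\chi(u,g)\ge0$ be smooth, not identically zero, and compactly supported in $(U/4,3U/4)\times(1,2)$. By \eqref{eq:good}, $\EE|\varphi(t'-t,X_t)-\varphi(t',X_0)|^2\le C\ve$ for $0\le t\le T$. Hence
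\[
\varphi(t',z)\;\EE_z\!\int_0^T\!\chi(X_t)\,dt=\EE_z\!\int_0^T\!\chi(X_t)\,\varphi(t'-t,X_t)\,dt+O(\sqrt\ve)\quad\text{in }L^2(\pi).
\]
By Lemma \ref{lem:lln}, the expectation on the left tends to a positive constant, uniformly for $g\le K$.

Fix $\eta>0$. By Step 1, we can replace $\varphi$ on the right by a fixed continuous function of $(t,u)$, with an error at most $\eta$ in $L^2(\pi)$. By Lemma \ref{lem:lln}, the right side then converges to a continuous function of $\theta(u)$, uniformly for $g\le K$. The region $g>K$ contributes $O(K^{-1/2})$ to the norm of $\cH'$. Thus there is a continuous function $F_\eta$ on $\TT$ with $\limsup\|\varphi(t')-F_\eta\circ\theta\|_{\cH'}\le C\eta$. These functions form a Cauchy family in $L^2(\TT)$ as $\eta\to0$, and the claim follows.

\medskip\noindent\emph{Step 3: if $(\varphi^\ve,e_k)\to0$ for all $k$, then $\varphi(t_\ve)\to0$ in $\cH'$.}
It suffices to prove this along a subsequence. Choose good times $t''\in[t_\ve/2,t_\ve]$, so that $\varphi(t'')$ tends to some $F$. Let $\delta$ be small, and choose good times $t'\in[\delta/2\ve,\delta/\ve]$, so that $\varphi(t')$ tends to some $F^\delta$. By \eqref{eq:slow},
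\[
(\varphi(t'),e_k)=\EE\bigl[\varphi^\ve(X_{t'})\,\bar e_k(X_0)\bigr]=e^{ik\omega t'}(\varphi^\ve,e_k)+O(|k|\sqrt\delta).
\]
Hence $|\hat F^\delta_k|\le C|k|\sqrt\delta$.

The operator $M_k=T^{-1}\int_0^Te^{-ik\omega t}P_t\,dt$ commutes with the semigroup. By Lemma \ref{lem:lln}, $M_ke_j-\delta_{jk}e_k\to0$. So $M_k\varphi(t'')$ tends to $\hat F_ke^{ikx}$, and $M_k\varphi(t')$ tends to $\hat F^\delta_ke^{ikx}$. Since $M_k\varphi(t'')=P_{t''-t'}M_k\varphi(t')$, we get $|\hat F_k|\le C|k|\sqrt\delta$. As $\delta$ is arbitrary, $F=0$. Finally, $\varphi(t_\ve)=P_{t_\ve-t''}\varphi(t'')\to0$.

\medskip\noindent\emph{Step 4: duality.}
Pass to a subsequence along which $(Q_{t_\ve}f^\ve,e_k)\to\hat F_k$ for all $k$, with $F\in L^2(\TT)$. Apply Step 3 to the bounded sequence $\varphi^\ve=Q_{t_\ve}f^\ve-\iota F$. Then
\[
\|\varphi^\ve\|^2_{L^2(\pi)}=(f^\ve,P_{t_\ve}\varphi^\ve)-(\iota F,\varphi^\ve)\to0 .
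\]
The tail bound in \eqref{eq:apriori} also holds for $Q_t$. It upgrades this to convergence in $\cH$.
\end{proof}

\subsection{Averaging: Proof of Theorem \ref{thm:red}}

Put $\omega_\ve=\omega+\ve c_\ve+\ve\gamma\,\omega\,\mu(\psi')\av\zeta/T$. Let $R$ and $s_0$ be as in Lemma \ref{lem:local}. We decrease $s_0$ so that \eqref{eq:red} is also well posed on $[0,s_0]$ for the complex data $\Pi f$.

We first prove the $C^0$ version of \eqref{eq:C1}, together with \eqref{eq:Nlim}, on the complex ball and for $s_1\le s<s_0$. It suffices to do so along a subsequence of any sequence of data $f=f^\ve$ and of times. So we assume that $c_\ve\to c$ and $\Pi f^\ve\rightharpoonup\rho_0$.

\medskip\noindent\emph{Step 1: strong compactness.}
By \eqref{eq:apriori}, the $L^2$ norm of $\xi$ on an interval of length $\delta/\ve$ is $O(\sqrt\delta)$. Estimate \eqref{eq:weight}, with $Z-1$ in place of $Z$, gives
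\[
\|f_t-Q_{\delta/\ve}f_{t-\delta/\ve}\|\le C\sqrt\delta .
\]
Now use Proposition \ref{prop:compact} and a diagonal argument in $\delta$. Whenever $\liminf\ve t_\ve>0$, a subsequence of $f_{t_\ve}$ tends in $\cH$ to a function on $\TT$.

\medskip\noindent\emph{Step 2: the increment over one period.}
Put $\Xi_t=\Theta_t-\omega t$ and $b_k(t)=\EE[f(X_0)Z_te^{-ik\Xi_t}]$. For $t\in T\mathbb N$ we have $b_k(t)=(f_t,e_k)+O(\ve)$. Let $I=(t,t+T]$. We apply It\^o's formula with \eqref{eq:Theta} and $dZ=\xi Z\,dB$, and then the Markov property at time $t$. This gives
\begin{equation}\label{eq:incr}
b_k(t+T)-b_k(t)=\ve\,\EE\Bigl[f_t(X_t)\frac{Z_{t+T}}{Z_t}\int_Ie^{-ik\Xi_{\tau-}}\,dA_\tau\Bigr]+O(\ve^2),
\end{equation}
where
\[
dA_\tau=-ik\,\alpha(d\tau)-\tfrac12k^2\sigma_\tau^2\,d\tau-ik\gamma\,\theta'(u_\tau)\psi'(G_\tau)N(\tau)\,d\tau .
\]
The error $O(\ve^2)$ comes from the jumps of $\Xi$. The variation of $A$ on $I$ has bounded moments of all orders, so the increments \eqref{eq:incr} are $O(\ve)$.

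Along a subsequence, $b_k$ therefore converges for every $k$, uniformly in $s=D\ve t$. The limits are the Fourier coefficients of a function $\varrho(s)$ that is bounded in $L^2(\TT)$, with $\varrho(0)=\rho_0$. By Step 1, if $t\in T\mathbb N$ and $D\ve t\to s>0$, then $f_t$ tends to $\varrho=\varrho(s)$ in $\cH$. Moreover, $\varrho(s)$ is continuous in $L^2$ for $s>0$.

We compute the limit of \eqref{eq:incr} along such times. We have $Z_{t+T}/Z_t\to1$ in $L^4$. By Lemma \ref{lem:lln}, $e^{-ik\Xi_{\tau-}}-\bar e_k(X_t)\to0$ in probability, uniformly on $I$. So we may replace $Z_{t+T}/Z_t$ by $1$ and $e^{-ik\Xi_{\tau-}}$ by $\bar e_k(X_t)$. We may also replace $f_t$ by $H\circ\theta$, where $H$ is a trigonometric polynomial close to $\varrho$. The resulting error is at most $C\|H-\varrho\|_{L^2}+o(1)$.

\emph{The stationary terms.} Let $\nu$ be either $\alpha$ or $\sigma_\tau^2d\tau$, and let $j\ne0$. By Lemma \ref{lem:lln} and stationarity,
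\[
\EE\bigl[e_j(X_t)\,\nu(I)\bigr]=\EE\int_Ie^{-ij\omega(\tau-t)}e_j(X_\tau)\,\nu(d\tau)+o(1)=\mathrm{const}\int_0^Te^{-ij\omega\tau}d\tau+o(1)=o(1).
\]
Only the mode $j=0$ survives. Thus the first two terms of $dA$ contribute $T(-ikc-Dk^2)\hat\varrho_k$.

\emph{The firing rate.} On $I$ we have $N(\tau)\,d\tau=\EE[f_t(X_t)(Z_{t+T}/Z_t)\,dn_\tau]$. By Lemma \ref{lem:trace}, the same replacements can be made here, with errors measured in $L^2(I)$. At a spike time $\tau\in I$ the phase is zero, so
\[
|H(\theta(u_t))-H(-\omega(\tau-t))|\le\Delta,
\]
where $\Delta$ is a bounded random variable that does not depend on $\tau$ and tends to zero in probability. We apply Lemma \ref{lem:trace} with $Y=\Delta$, and use $\EE n_1\to1/T$. This gives
\begin{equation}\label{eq:Nconv}
N(t+\cdot)\to T^{-1}\varrho(-\omega\,\cdot)\quad\text{in }L^2(0,T).
\end{equation}

\emph{The coupling term.} Recall that $\theta'=\omega\,\zeta\circ\theta$. By \eqref{eq:Nconv} and Lemma \ref{lem:lln},
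\[
\int_I\theta'(u_\tau)\psi'(G_\tau)N(\tau)\,d\tau=\frac{\omega\mu(\psi')}T\int_0^T\zeta(\theta(u_t)+\omega\tau)\,\varrho(-\omega\tau)\,d\tau+o(1)
\]
in probability. The main term equals $\omega\,\mu(\psi')\,(\zeta*\varrho)(\theta(u_t))$. So the third term of $dA$ contributes $-ik\gamma\,\omega\,\mu(\psi')$ times the $k$-th Fourier coefficient of $\varrho\,(\zeta*\varrho)$.

\medskip\noindent\emph{Step 3: the limit equation.}
These limits hold along arbitrary sequences of times, so they are uniform for $s$ away from $0$. Summing the increments, we find that, in the sense of Fourier coefficients,
\[
D\,\p_s\varrho=D\,\p_x^2\varrho-\p_x\Bigl(\varrho\,\Bigl[c+\frac{\gamma\,\omega\,\mu(\psi')}T\,\zeta*\varrho\Bigr]\Bigr).
\]
By \eqref{eq:kernel} and \eqref{eq:beta}, the bracket equals $c'+D\beta\,\cK*\varrho$, where $c'=\lim(\omega_\ve-\omega)/\ve$. Solutions that are bounded in $L^2$ are unique, by Duhamel's formula and the bound $\|w\|_\infty\le C\|\rho\|_{L^2}$. Hence $\varrho(s)=\cR_{c's/D}\Sigma_s\rho_0$.

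By parabolic smoothing and the same uniqueness, $\Sigma_s\Pi f^\ve\to\Sigma_s\rho_0$ strongly for $s>0$. This proves the $C^0$ version of \eqref{eq:C1} at times in $T\mathbb N$. Over the remaining fraction of a period, $Z$ changes by $o(1)$, and Lemma \ref{lem:lln} shows that the flow acts as the rotation at speed $\omega$, up to $o(1)$. So the convergence holds at all times, and \eqref{eq:Nconv} gives \eqref{eq:Nlim}.

\medskip\noindent\emph{Step 4: derivatives and long times.}
Both maps in \eqref{eq:C1} are holomorphic and uniformly bounded on the complex ball. By Cauchy's estimates, on any smaller ball their difference tends to zero in $C^1$, and their first two derivatives are uniformly bounded. The same bounds hold for $f\mapsto N\in L^2(t,t+T)$.

Now let $R$ and $s_2$ be arbitrary, and let the data be real. The solutions $\Sigma_s\Pi f$ with $f\in\mathcal B_R$ remain in a fixed ball for all $s\geq0$. We apply the above with a radius large enough to contain a neighborhood of the image of this ball under $\iota$, and we split $[0,t]$ into a bounded number of short steps. The maps $\Sigma_s$ commute with rotations. Together with their derivatives, they send bounded sets into compact sets, on which $\Pi\iota\to I$. Therefore the approximations compose, and the theorem follows by induction on the number of steps. \qed

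\begin{appendices}
\section{Estimates on the uncoupled stationary state}

\begin{lemma}\label{lem:stat}
Assume \eqref{eq:supra}. The following bounds are uniform for small $\ve$.
\begin{enumerate}
\item For every $q$, $\EE\int_0^1(1+G_t)^q\,dn_t\le C_q$.
\item On each compact subset of $(0,V_F)\times(0,\infty)$, $c\le p_*\le C$ with $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity, $N_*=\EE n_1$ equals $\EE[G-h(u)]/U$. So $(m-g_F)/U\le N_*\le m/U$. We first prove that, uniformly in $u_0$,
\begin{equation}\label{eq:layer}
\EE\bigl[e^{G/2};\ |u-u_0|\le\ve\bigr]\le C\ve .
\end{equation}

The process $Y_t=u_t+Un_t+\ve\psi(G_t)$ is continuous, and
\[
dY_t=(m-h(u_t))\,dt+\sqrt{2a\ve}\,\psi'(G_t)\,dB_t .
\]
Let $b=\min(\frac12,\frac{m-g_F}{2a})$, and define the $U$-periodic function
\[
\Omega(y)=\sum_{j\in\mathbb Z}\operatorname{sech}\bigl(b(y-u_0-jU)/\ve\bigr).
\]
It satisfies $|\Omega'|\le b\Omega/\ve$, $|\Omega''|\le b^2\Omega/\ve^2$ and $\int_0^U\Omega\le C\ve$. It\^o's formula for a primitive of $\Omega$ gives
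\[
\EE\bigl[(m-h)\Omega(Y)+a\ve\psi'^2\,\Omega'(Y)\bigr]=N_*\int_0^U\Omega .
\]
By the choice of $b$, it follows that $\EE\,\Omega(Y)\le C\ve$.

Next, consider $\Omega(Y)\cosh G$. Its drift, multiplied by $\ve$, is at most $\Omega(Y)(\cL\cosh G+C\cosh G)$. This is bounded by $\Omega(Y)(C-\cosh G)$, because $\cL\cosh g/\cosh g\to-\infty$. There is no reflection term. By stationarity, $\EE[\Omega(Y)\cosh G]\le C\ve$. On the event $|u-u_0|\le\ve$ we have $\Omega(Y)\ge ce^{-G/2}$, which proves \eqref{eq:layer}.

(1) Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. At each spike, the process $\chi((U-u)/\ve)(1+G^2)^q$ jumps down by $(1+G^2)^q$. Its drift is bounded by $C\ve^{-1}(1+G)^{2q+1}1_{u\ge U-\ve}$. Stationarity and \eqref{eq:layer} give the claim.

(2) Suppose that one of the bounds fails along a sequence $\ve\to0$, at points $(u_\ve,g_\ve)\to(u_0,\bar g)\in(0,U)\times(0,\infty)$. Let $q_\ve(y,g)$ be the density of $\pi$ in the variables $(u,g)$, evaluated at $(u_\ve+\ve y,g)$. It solves
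\[
a\,\p_g^2q_\ve+\p_g\bigl((g-g_0)q_\ve\bigr)=\p_y\bigl((g-h(u_\ve+\ve y))\,q_\ve\bigr),
\]
and it is bounded in $L^1_{\rm loc}$ by \eqref{eq:layer}. The coefficients converge smoothly, and H\"ormander's condition holds uniformly. By the hypoelliptic estimates \cite{Hor}, a subsequence converges smoothly to some $q\ge0$. This limit solves the same equation on $\mathbb R\times(0,\infty)$, with the constant $h(u_0)$ in place of $h(u_\ve+\ve y)$. So the upper bound cannot fail.

Let $\chi$ increase from $0$ to $1$ on $[-1,1]$, and be constant outside this interval. Stationarity applied to $\chi((u-u_\ve)/\ve)$ gives
\[
\ve^{-1}\,\EE\bigl[(G-h(u))\,\chi'((u-u_\ve)/\ve)\bigr]=N_*\ge c .
\]
The region $G\le h(u)$ contributes a nonpositive amount. By \eqref{eq:layer}, the region $G>K$ contributes at most $C/K$. Hence $q_\ve$ has mass at least $c$ in $[-1,1]\times[h(u_0)/2,K]$ for a fixed large $K$, and so $q\not\equiv0$.

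By Bony's maximum principle \cite{Bony}, the zero set of $q$ propagates along $\pm\p_g$, and along the drift in one direction of time. The $y$-component of the drift is proportional to $g-h(u_0)$, which takes both signs for $g>0$. So a single zero would force $q\equiv0$. Therefore $q>0$, and the lower bound cannot fail either.
\end{proof}
\end{appendices}

\end{document}
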